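\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\PGSp{\mathrm{PGSp}}
\def\Res{\mathrm{R}}
\def\tr{\mathrm{tr}}
\def\NN{{\mathcal N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\title[Isbell's conjecture for linear groups]{Isbell's conjecture and Kronecker towers for compact linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{FKS} Fein, Kantor and Schacher proved that a finite transitive
permutation group of degree greater than one contains a derangement (an
element without fixed points) of prime power order. Their theorem does not
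say which prime occurs. Isbell \cite{Isbell} had conjectured in 1960 that the
prime $2$ occurs whenever the degree is $2^ab$, with $b$ odd and $a$ large in
terms of $b$. Cameron, Frankl and Kantor \cite{CFK} extended the conjecture to
all primes $p$. It is still open; see \cite{Harper}, Conjecture 2.13, and the
discussion there. A stronger conjecture of Cameron, about $p$-groups with a
bounded number of orbits, was refuted for $p\ge 3$ by Crestani and Spiga
\cite{CS} and Spiga \cite{Spiga}.

A related problem comes from number theory. Jehne \cite{Jehne} asked whether
there is an infinite tower of Kronecker equivalent number fields. Its
group-theoretic counterpart is a conjecture of Neumann and Praeger, on the
index of a subgroup whose conjugates cover a normal subgroup of bounded index
(\cite{Praeger}, \cite{AS}).

Both problems lead to the following question about a profinite group $G$. Can
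$G$ act transitively on an infinite profinite set in such a way that every
element close to $1$ has a fixed point? Here we show that the answer is no for
all compact linear groups over non-archimedean local fields, with no
restriction on the characteristic or on the Zariski closure. It follows that
Isbell's conjecture holds for the finite quotients of any topologically
finitely generated group of this kind. It also follows that there is no
infinite Kronecker tower inside the field cut out by a Galois representation
over a local field, or inside the field generated by all torsion points of an
abelian variety. We do not prove Isbell's conjecture in general: our bound
depends on the linear group, and it is not effective.

The proof rests on Pink's description \cite{Pink} of Zariski dense compact
subgroups. In order to apply it to a point stabilizer, we show that three
maximal tori and one limit of split elements cannot be placed in a proper
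algebraic subgroup, however they are moved by automorphisms. (Prescribing the
torus of an element over a local field is a familiar device; see for instance
\cite{PR}.) Class functions then rule out subfields and inseparable isogenies,
except for symplectic groups in characteristic $2$. That case is decided by
the square classes of transvections.

\section{Main results}
\label{mainr}

All local fields below are non-archimedean. A {\sl compact linear group} is a
compact subgroup of $\GL_n(F_1)\times\dots\times\GL_n(F_r)$, where the $F_j$
are local fields of arbitrary characteristics. Actions of profinite groups are
assumed to be continuous.

\begin{thm}
\label{main}
Let $G$ be a compact linear group and $U$ a closed subgroup of infinite index.
Then every neighborhood of $1$ in $G$ contains an element that is not
conjugate to any element of $U$.
\end{thm}

\begin{thm}
\label{finite}
Let $G$ be a topologically finitely generated compact linear group.
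\begin{enumerate}
\item[(i)]
For every open subgroup $K$ of $G$, only finitely many closed subgroups $U$
satisfy $K\subset\bigcup_{g\in G}gUg^{-1}$, and all of them are open.
\item[(ii)]
Let $p$ be a prime and $b$ a positive integer prime to $p$. There is
$m=m(G,p,b)$ such that in every transitive action of $G$ of degree $p^ab$ with
$a\ge m$, some element acts as a derangement of $p$-power order.
\end{enumerate}
\end{thm}

Two finite extensions of a number field $k$ are {\sl Kronecker equivalent} if,
with finitely many exceptions, the same primes of $k$ have a factor of degree
one in each of them. An {\sl infinite Kronecker tower} over $k$ is a strictly
increasing infinite sequence of pairwise Kronecker equivalent finite
extensions of $k$.

\begin{thm}
\label{tower}
Let $k$ be a number field and $k_\infty/k$ a Galois extension. Suppose that
either $\Gal(k_\infty/k)$ is a compact linear group, or $k_\infty$ is generated
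by all torsion points of an abelian variety over $k$. Then $k_\infty$ contains
no infinite Kronecker tower over $k$.
\end{thm}

\begin{rems}
\begin{enumerate}
\item[(i)]
Theorem \ref{main} fails over the real numbers, since a compact connected Lie
group is the union of the conjugates of a maximal torus.
\item[(ii)]
It also fails if $U$ is replaced by a finite family of subgroups. If $D$ is
the quaternion division algebra over $\Q_p$, then the compact group
$D^*/\Q_p^*$ is the union of the conjugates of finitely many abelian
subgroups, one for each quadratic extension of $\Q_p$. Compare the examples in
\cite{CS} and \cite{Spiga}.
\end{enumerate}
\end{rems}

Theorem \ref{main} is proved in \S\ref{final}, and the other two theorems are
deduced from it in \S\ref{deduce}.

\section{Locally covering subgroups and solvable normal subgroups}
\label{cover}

\begin{defn}
A closed subgroup $U$ of a profinite group $G$ is {\sl locally covering} if
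the union of its conjugates is a neighborhood of $1$.
\end{defn}

Theorem \ref{main} asserts that a locally covering subgroup of a compact
linear group is open.

\begin{rems}
\label{easy}
Let $U$ be locally covering in $G$.
\begin{enumerate}
\item[(i)]
Closed subgroups containing $U$ are locally covering, and so is the image of
$U$ in any quotient of $G$.
\item[(ii)]
Every open subgroup $U_1$ of $U$ is locally covering in $G$. Indeed, let $K$
be an open normal subgroup of $G$, so small that it is covered by the
conjugates of $U$ and that $K\cap U\subset U_1$. Then each element of $K$ has
a conjugate in $K\cap U$.
\end{enumerate}
\end{rems}

We will repeatedly use the fact that if a finite union of closed sets has an
interior point, then so does one of the sets.

\begin{lem}
\label{solv}
Let $U$ be locally covering in $G$, and let $A$ be a closed solvable normal
subgroup of $G$. If $UA$ is open, then $U$ is open.
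\end{lem}

\begin{proof}
Let $A'$ be the closure of $[A,A]$. By induction on the derived length, it is
enough to show that $V=UA'$ is open. For $g\in G$ the group $A\cap gVg^{-1}$
contains $A'$, so it is normal in $A$. It therefore depends only on the double
coset $AgV$, and there are finitely many of these because $VA$ is open. Since
$V$ is locally covering, these finitely many closed subgroups cover a
neighborhood of $1$ in $A$. Hence one of them is open in $A$, and so is its
conjugate $A\cap V$. Thus $[VA:V]=[A:A\cap V]$ is finite.
\end{proof}

\section{Maximal tori and Richardson elements}
\label{tori}

In this section $E$ is a local field, $H$ is an absolutely simple adjoint
group over $E$, and $\pi:\tilde H\to H$ is its simply connected cover.
Subgroups are defined over $E$ unless the contrary is stated. Standard facts
on split tori and parabolic subgroups can be found in \cite{BT}.

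Let $S$ be a maximal split torus of $H$, let $Z$ be its centralizer, and let
$P=Z\ltimes N$ be a minimal parabolic subgroup. Write $\tilde S$, $\tilde Z$,
$\tilde P$, $\tilde N$ for the corresponding subgroups of $\tilde H$; the map
$\tilde N\to N$ is an isomorphism. The derived group of $\tilde Z$ is simply
connected and anisotropic. By the classification of such groups
(\cite{BrT}, \S4), it has the form
\begin{equation}
\label{kernel}
\prod_j\Res_{K_j/E}\,\SL_1(D_j),
\end{equation}
where $K_j/E$ is finite separable and $D_j$ is a central division algebra over
$K_j$. So the group of $E$-points of the adjoint group of $Z$ is
$\prod_jD_j^*/K_j^*$. A maximal torus of $H$ containing $S$ lies in $Z$. The
$E$-points of its image in the adjoint group of $Z$ form a subgroup
$\prod_jL_j^*/K_j^*$, where $L_j$ is a maximal subfield of $D_j$, separable
over $K_j$.

\begin{defn}
A maximal torus of $H$ has {\sl type} I if it is anisotropic. It has {\sl
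type} II (respectively {\sl type} III) if it contains a maximal split torus
and all the extensions $L_j/K_j$ are unramified (respectively totally
ramified). An element $t\in H(E)$ is a {\sl generator} of a torus $T$ if $T$
is the Zariski closure of the group generated by $t$.
\end{defn}

Tori of type I exist in every characteristic (\cite{DeBacker}, \S2.4). Tori of
types II and III exist because every extension of $K_j$ of degree
$d=\deg D_j$ embeds in $D_j$. For type III one may use a root of
$X^d+\varpi X+\varpi$, where $\varpi$ is a uniformizer of $K_j$. If $Z$ is a
torus, then it has both type II and type III.

By a theorem of Richardson (\cite{Carter}, \S5.2), over an algebraic closure
$\bar E$ the group $P$ has a dense orbit on $N$, and this orbit is the
intersection of $N$ with a conjugacy class of $H$. We call $u\in H(E)$ a {\sl
Richardson element} if it lies in this orbit for some minimal parabolic
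subgroup. Any two Richardson elements are conjugate in $H(\bar E)$. When $H$
is anisotropic, $S$ and $N$ are trivial and the only Richardson element is
$1$.

An {\sl isomorphism of pairs} $(E,H)\to(E_1,H_1)$ is a topological isomorphism
of fields together with a compatible isomorphism of algebraic groups. All the
notions just defined are preserved by isomorphisms of pairs.

\begin{lem}
\label{small}
Let $\NN$ be an open neighborhood of $1$ in $\tilde H(E)$. Then $\pi(\NN)$
contains generators of tori of types {\rm I, II} and {\rm III}. It also
contains a Richardson element $u$ and a sequence of generators of maximal
split tori that converges to $u$.
\end{lem}

\begin{proof}
Let $\tilde T$ be any torus in $\tilde H$. Nonempty open subsets of
$\tilde T(E)$ are Zariski dense. So the kernel of each nontrivial character of
$\tilde T_{\bar E}$ is nowhere dense in $\tilde T(E)$. By Baire's theorem,
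there are elements arbitrarily close to $1$ that lie in none of these kernels.
Their images are generators of $\pi(\tilde T)$. This proves the first
assertion.

Choose a Richardson element $u\in\pi(\NN\cap\tilde N(E))$, which is possible
by Zariski density. Choose generators $s_k$ of $S$ that are images of elements
of $\tilde S(E)$ tending to $1$. No weight of $S$ on the Lie algebra of $N$
takes the value $1$ at $s_k$. Hence $s_ku$ is conjugate to $s_k$ under $N(E)$.
For large $k$ these elements lie in $\pi(\NN)$, and they converge to $u$.
\end{proof}

\begin{thm}
\label{dense}
Let $M$ be a smooth connected closed subgroup of $H$ with the following
properties:
\begin{itemize}
\item
$M$ contains maximal tori of $H$ of types {\rm I, II} and {\rm III};
\item
$M(E)$ contains a sequence $m_k$ of generators of maximal split tori of $H$
that converges to a Richardson element $m$.
\end{itemize}
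Then $M=H$.
\end{thm}

\begin{proof}
First, $M$ is reductive. Let $T\subset M$ have type I, and let $R$ be the
unipotent radical of $M_{\bar E}$. The group $T_{\bar E}R$ lies in a Borel
subgroup of $H_{\bar E}$, so the weights of $T$ on the Lie algebra of $R$ are
positive roots for some ordering. The set of these weights is Galois stable.
If it were nonempty, its sum would be a nontrivial character of $T$ defined
over $E$. Since $T$ is anisotropic, $R=1$.

Second, $M$ contains the centralizer of a maximal split torus of $H$. Let
$T',T''\subset M$ have types II and III. Maximal split tori of $M$ are
conjugate under $M(E)$, so we may assume that $T'$ and $T''$ contain the same
maximal split torus $S$ of $H$. Let $Z$, $P$, $N$ be as above. The group
$M\cap Z$ is the centralizer of $S$ in $M$, so it is connected and reductive,
and it contains $T'$ and $T''$. Let $\bar M$ be its image in the adjoint group
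of $Z$.

Suppose that $M\cap Z\ne Z$. The roots of $\bar M$ then form a proper subset
of the root system of $Z$, stable under its own reflections. By
(\ref{kernel}), all components of that root system have type A. In type A a
subset stable under its own reflections consists of the roots $e_a-e_b$ with
$a,b$ in the same block of some partition. A proper such subset has smaller
rank. Therefore the connected center of $\bar M$ is a nontrivial torus, which
has an $E$-point $c\ne1$. This point lies in the images of both $T'$ and
$T''$. Looking at a nontrivial coordinate of $c$, we find that an unramified
and a totally ramified subfield of some $D_j$ have a common element outside
$K_j$. This is impossible, and so $Z\subset M$.

Third, $M$ contains $N$. The group $Q=M\cap P$ is a parabolic subgroup of $M$
containing $S$. Each $m_k$ lies in $x_kQ(E)x_k^{-1}$ for some $x_k\in M(E)$.
Since $M(E)/Q(E)$ is compact, we may choose the $x_k$ in a compact set.
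Passing to the limit along a subsequence, and replacing $m$ by an
$M(E)$-conjugate, we get $m\in Q(E)\subset P(E)$.

Being a Richardson element, $m$ is the image of a unipotent element $\tilde m$
of $\tilde H(E)$, and $\tilde m\in\tilde P(E)$. The component of $\tilde m$ in
$\tilde Z(E)$ is unipotent, so it lies in the derived group (\ref{kernel}). A
division algebra has no nonzero nilpotent elements, so this component is $1$.
Thus $m\in N(E)$, and by Richardson's theorem the $P$-orbit of $m$ is dense in
$N$. Since $N$ acts trivially on $N/[N,N]$, the $Z$-orbit of $m$ has dense
image in $N/[N,N]$. That orbit lies in the closed subgroup $M\cap N$, which
therefore maps onto $N/[N,N]$. As $N$ is nilpotent, $M\cap N=N$.

We have shown that $M$ contains $P$. A reductive parabolic subgroup of $H$ is
$H$ itself.
\end{proof}

\section{Isogenies and class functions}
\label{isog}

If $F=\prod_jF_j$ is a finite product of local fields, an {\sl absolutely
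simple adjoint group} $X$ over $F$ means a family of such groups $X_j$ over
$F_j$, and $X(F)=\prod_jX_j(F_j)$.

\begin{thm}[Pink]
\label{pink}
Let $\Delta$ be a compact subgroup of $X(F)$ whose image in each $X_j$ is
Zariski dense. Then there exist a closed subring $E\subset F$, which is a
finite product of local fields and over which $F$ is finite, an absolutely
simple adjoint group $H$ over $E$, and an isogeny $\varphi:H\times_EF\to X$
with nonzero derivative on each factor, such that
\begin{enumerate}
\item[(i)] $\Delta\subset\varphi(H(E))$;
\item[(ii)] the closure of $[\Delta,\Delta]$ is the image of an open subgroup
of $\tilde H(E)$.
\end{enumerate}
One may take for $(E,H,\varphi)$ the minimal quasi-model of $\Delta$, which is
determined up to a unique isomorphism.
\end{thm}

\begin{proof}
See \cite{Pink}, Theorem 0.2.
\end{proof}

For the rest of this section $E$ is again a local field, $p\ge0$ is its
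characteristic, and $H$, $\tilde H$, $\pi$ are as in \S\ref{tori}. For $p>0$
we write $E^p$ for the subfield of $p$th powers. It is closed and has index
$p$ as a subfield, that is, $[E:E^p]=p$.

An isogeny $\psi:H'\to H$ of absolutely simple adjoint groups with nonzero
derivative is either an isomorphism or {\sl non-standard} (\cite{Pink}, \S1).
Non-standard isogenies exist only for $p=2$, between the types $B_n$ and $C_n$
($n\ge2$) and in type $F_4$, and for $p=3$ in type $G_2$. Such an isogeny is
determined by $H'$ up to an isomorphism of the target. It pulls back the short
roots of $H$ to the long roots of $H'$, and the long roots of $H$ to the $p$th
powers of the short roots of $H'$.

Restriction to a maximal torus identifies the regular class functions on $H$
with the Weyl invariant regular functions on the torus (\cite{Steinberg},
\S6). Let $f_l$ and $f_s$ be the class functions that restrict to the sum of
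the long roots and the sum of the short roots. Here roots are regarded as
functions on the torus, and we put $f_l=f_s$ if there is only one root length.
These functions are nonconstant and defined over $E$. Let $f_l'$, $f_s'$ be
the corresponding functions on $H'$. For non-standard $\psi$ we have
\begin{equation}
\label{pull}
f_s\circ\psi=f_l',\qquad f_l\circ\psi=(f_s')^p.
\end{equation}

\begin{lem}
\label{values}
Let $\Omega$ be a nonempty open subset of $\tilde H(E)$, and let $f$ be $f_l$
or $f_s$. Then $f(\pi(\Omega))$ has an interior point in $E$, except possibly
when $p=2$, $H$ has type $C_n$ with $n\ge1$, and $f=f_l$. If $p=2$ and $H$ has
type $C_1=A_1$, then $f(\pi(\Omega))$ contains a nonempty open subset of
$E^2$.
\end{lem}

\begin{proof}
The set $\Omega$ is Zariski dense. By the implicit function theorem, a regular
function with nonzero differential maps it onto a set with an interior point.
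On a maximal torus of $\tilde H$ the differential of $f\circ\pi$ is
$\sum\alpha\cdot(d\alpha/\alpha)$, summed over the roots of the given length.
Characters are linearly independent, so this vanishes only if these roots are
divisible by $p$ in the weight lattice. The Cartan integers show that this
happens only for $p=2$ and the long roots of $C_n$. In type $A_1$ with $p=2$,
the function $f\circ\pi$ is the square of the reduced trace, whose
differential is nonzero.
\end{proof}

Now let $p=2$. Let $V$ be an $E$-vector space of dimension $2n$ with a
quadratic form $q$ whose polar form $\langle\,,\,\rangle$ is nondegenerate.
Put
$$O_q=\{h\in\Sp(V)(E)\mid q(hw)-q(w)\in E^2\ \text{for all }w\in V\}.$$
The map $\pi:\Sp(V)\to\PGSp(V)$ is injective on $E$-points.

\begin{lem}
\label{symp}
Let $p=2$, let $H$ have type $C_n$, and let $Y\subset H(E)$ be one of the
following subgroups:
\begin{enumerate}
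\item[(i)] $\psi(H'(E))$, where $n\ge2$ and $\psi:H'\to H$ is non-standard;
\item[(ii)] $H'(E^2)$, where $n=1$ and $H'$ is a model of $H$ over $E^2$.
\end{enumerate}
Then for some $(V,q)$ one may identify $H$ with $\PGSp(V)$ in such a way that
$Y\subset\pi(O_q)$.
\end{lem}

\begin{proof}
An adjoint group of type $B_n$ ($n\ge1$) over $E$ is $\SO(W,q)$ for a
nondegenerate quadratic space of dimension $2n+1$ (\cite{KMRT}, \S26). After
scaling $q$, we may write $W=V\oplus Ee$, where $e$ spans the radical of the
polar form and $q(e)=1$. The action on $W/Ee\cong V$ is an isogeny
$\theta:\SO(W,q)\to\Sp(V)$. For $g\in\SO(W,q)(E)$ and $w\in V$ we have
$gw=\theta(g)w+\lambda e$ with $\lambda\in E$. Hence
$q(w)=q(\theta(g)w)+\lambda^2$, and $\theta(g)\in O_q$.

For $n\ge2$ the isogeny $\pi\circ\theta$ is the non-standard one, which gives
(i). For $n=1$ it is the Frobenius isogeny, up to an isomorphism of the
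target. In case (ii), transport $H'$ to a group over $E$ along the square root
isomorphism $E^2\to E$. The Frobenius isogeny maps that group onto $H$ and its
$E$-points onto $Y$.
\end{proof}

\begin{rem}
For $n=1$ and $\SO(W,q)=\PGL_2$ one has $\tr\,\theta(g)=\tr(g)^2/\det(g)$. So
every element of $E$ is the trace of an element of $O_q$, and regular class
functions cannot tell $O_q$ from $\SL_2(E)$.
\end{rem}

For $0\ne v\in V$ and $b\in E^*$, let $\tau(v,b)$ be the transvection
$w\mapsto w+b\langle w,v\rangle v$. If $\gamma$ is a symplectic similitude
with multiplier $\mu(\gamma)$, then
$$\gamma\,\tau(v,b)\,\gamma^{-1}=\tau(\gamma v,\,b/\mu(\gamma)).$$
With $\lambda=b\langle w,v\rangle$ we have
$q(w+\lambda v)-q(w)=\lambda^2(q(v)+b^{-1})$. Therefore
\begin{equation}
\label{transv}
\tau(v,b)\in O_q\quad\Longleftrightarrow\quad q(v)+b^{-1}\in E^2.
\end{equation}

\section{Proof of Theorem \ref{main}}
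\label{final}

Let $U$ be a locally covering subgroup of a compact linear group $G$. We have
to show that $U$ is open.

\smallskip
{\sl Step 1. Reduction to simple groups.}
Consider the Zariski closure of the image of $G$ in each $\GL_n(F_j)$. After a
finite extension of $F_j$, the largest semisimple adjoint quotient of its
identity component is defined over $F_j$ and is a product of absolutely simple
groups. Let $X$ be the family of all these simple factors, for all $j$, and
let $F$ be the product of their ground fields. Let $G_0$ be the open normal
subgroup of $G$ consisting of the elements that lie in all the identity
components. The kernel of $G_0\to X(F)$ is solvable and normal in $G$. By
Lemma \ref{solv} we may factor it out. If there are no simple factors, $G$ is
now finite and there is nothing more to prove.

Otherwise we apply Theorem \ref{pink} to $G_0$ and obtain $E=\prod_iE_i$ and
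$H=(H_i)$. The isogeny $\varphi$ is finite and injective on points, so we may
regard $G_0$ as a compact subgroup of $H(E)$. The closure $\Gamma$ of
$[G_0,G_0]$ equals $\pi(\tilde\Gamma)$ for a compact open subgroup
$\tilde\Gamma$ of $\tilde H(E)$.

Conjugation by an element of $G$ extends from $G_0$ to an automorphism of
$(F,X)$. Since the minimal quasi-model is canonical, it also extends to an
automorphism of $(E,H)$. Such an automorphism permutes the pairs $(E_i,H_i)$
by isomorphisms of pairs, and it lifts to $\tilde H(E)$. Let
$\sigma_1,\dots,\sigma_t$ be the automorphisms given by representatives of the
cosets of $G_0$ in $G$.

By Remark \ref{easy}(ii) we may replace $U$ by an open subgroup. So we assume
that $U\subset G_0$ and that the Zariski closure $M_i$ of the image of $U$ in
$H_i$ is connected for every $i$. We record two properties.
\begin{enumerate}
\item[(a)]
There is an open neighborhood $\NN=\prod_i\NN_i\subset\tilde\Gamma$ of $1$
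such that each element of $\pi(\NN)$ has a $G$-conjugate in $U$.
\item[(b)]
$U\Gamma$ is open in $G$.
\end{enumerate}
The first holds because $U$ is locally covering. The second is Lemma
\ref{solv} for the abelian normal subgroup $G_0/\Gamma$ of $G/\Gamma$.

\smallskip
{\sl Step 2. Zariski density.}
Fix one of the types I, II, III. By Lemma \ref{small}, there is an element of
$\pi(\NN)$ each of whose components is a generator of a torus of that type.
Its $G$-conjugates have the same property, and one of them lies in $U$. Hence
every $M_i$ contains tori of all three types.

Similarly, choose $y_k\to u$ in $\pi(\NN)$ such that all components of $y_k$
are generators of maximal split tori and all components of $u$ are Richardson
elements. Choose $g_k\in G$ with $g_ky_kg_k^{-1}\in U$. Along a subsequence
$g_k$ converges to some $g\in G$, and then $g_ky_kg_k^{-1}\to gug^{-1}$. So
each $M_i$ satisfies the hypotheses of Theorem \ref{dense}, and $M_i=H_i$.

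We may therefore apply Theorem \ref{pink} to $U\subset H(E)$. Let
$(E',H',\psi)$ be the resulting triple. For each $i$, exactly one field factor
of $E'$ embeds in $E_i$, and $\psi$ has a component $\psi_i$ with target
$H_i$.

\smallskip
{\sl Step 3. The ring $E'$.}
Let $\Omega$ be the set of all $x\in\tilde H(E)$ for which some $y\in U$
satisfies
$$f_l(\pi(x_i))=f_l(y_i),\quad f_s(\pi(x_i))=f_s(y_i)\qquad\text{for all }i.$$
This set is closed because $U$ is compact. Class functions are invariant under
$G_0$, so (a) shows that the sets $\sigma_\nu^{-1}(\Omega)$ cover $\NN$. Hence
$\Omega$ contains a product $\prod_i\Omega_i$ of nonempty open sets.

Put $c_i=f_l$ on $H_i$ if $\psi_i$ is an isomorphism, and $c_i=f_s$ otherwise.
In both cases $c_i\circ\psi_i=f_l'$, by (\ref{pull}). Suppose that one field
factor of $E'$ embeds in both $E_i$ and $E_j$, where $i\ne j$. For $y\in U$
the values $c_i(y_i)$ and $c_j(y_j)$ are then images of the same element of
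that field, so the first determines the second. Fixing $x_i\in\Omega_i$ and
varying $x_j\in\Omega_j$, we find that $c_j$ is constant on the Zariski dense
set $\pi(\Omega_j)$. This is false. Thus $E'=\prod_iE_i'$, where $E_i'$ is a
closed subfield of $E_i$.

Both $f_l$ and $f_s$ map $\pi(\Omega_i)$ into $E_i'$. If $\psi_i$ is
non-standard, then $f_l$ maps $\pi(\Omega_i)$ into $E_i^p$, where $p$ is the
characteristic of $E_i$. A proper subfield of a local field has no interior
point. So Lemma \ref{values} leaves three possibilities for each $i$:
\begin{enumerate}
\item[(1)] $E_i'=E_i$ and $\psi_i$ is an isomorphism;
\item[(2)] $p=2$, $H_i$ has type $C_n$ with $n\ge2$, $E_i'=E_i$, and $\psi_i$
is non-standard;
\item[(3)] $p=2$, $H_i$ has type $C_1$, $E_i'=E_i^2$, and $\psi_i$ is an
isomorphism.
\end{enumerate}

\smallskip
{\sl Step 4. Cases {\rm (2)} and {\rm (3)} do not occur.}
Suppose that one of them holds for an index $i$. By Lemma \ref{symp} we may
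take $H_i=\PGSp(V)$, with the image of $U$ contained in $\pi(O_q)$. Let
$\Lambda\subset E_i^*$ be the group of multipliers of those similitudes that
represent $i$th components of elements of $G_0$. The homomorphism
$G_0\to E_i^*/E_i^{*2}$ given by the multiplier is trivial on $U$ and on
$\Gamma$. By (b), $\Lambda$ is a finite union of cosets of $E_i^{*2}$.

Let $J$ be the orbit of $i$ under $G$. For each $j\in J$ fix an isomorphism of
pairs between $(E_j,H_j)$ and $(E_i,H_i)$. Each $\sigma_\nu$ carries exactly
one factor with index in $J$ to the $i$th factor, and so defines an
automorphism of the pair $(E_i,\PGSp(V))$. All automorphisms of the algebraic
group $\PGSp(V)$ are inner, so this automorphism is induced by a semilinear
similitude. Fix $0\ne v\in V$. The effect of $\sigma_\nu$ on the transvections
along $v$ is then
$$\tau(v,b)\mapsto\tau(v_\nu,\,a_\nu\,\varepsilon_\nu(b)),$$
where $0\ne v_\nu\in V$, $a_\nu\in E_i^*$, and $\varepsilon_\nu$ is a
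continuous automorphism of $E_i$. The group $E_i^*/E_i^{*2}$ is infinite in
characteristic $2$. We can therefore choose $b\in E_i^*$ such that
\begin{equation}
\label{avoid}
b_\nu:=a_\nu\,\varepsilon_\nu(b)\notin\Lambda\qquad(\nu=1,\dots,t).
\end{equation}

Let $z_k\to0$ in $E_i^*$. Let $x_k\in\tilde H(E)$ have the component
$\tau(v,z_k^2b)$ at every $j\in J$ and the component $1$ elsewhere. For large
$k$ we have $x_k\in\NN$, so $\pi(x_k)$ has a conjugate in $U$. After passing
to a subsequence, this conjugate is obtained by applying one fixed
$\sigma_\nu$ and then conjugating by an element of $G_0$. Represent the $i$th
component of that element by a similitude $\gamma_k$. Since $G_0$ is compact,
we may assume that $\gamma_k$ converges to a similitude $\gamma$ with
$\mu(\gamma)\in\Lambda$. Put $d_k=\varepsilon_\nu(z_k)$. Then
$$\tau\bigl(\gamma_kv_\nu,\ d_k^2b_\nu/\mu(\gamma_k)\bigr)\in O_q,$$
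and (\ref{transv}) gives
$$d_k^2\,q(\gamma_kv_\nu)+\mu(\gamma_k)/b_\nu\in E_i^2.$$
The first term tends to $0$, and $E_i^2$ is closed. Hence $\mu(\gamma)/b_\nu$
is a square, and $b_\nu\in\Lambda$. This contradicts (\ref{avoid}).

\smallskip
{\sl Step 5. Conclusion.}
We now know that $E'=E$ and that $\psi$ is an isomorphism. By Theorem
\ref{pink}(ii), $U$ contains the image of an open subgroup of $\tilde H(E)$.
So $U\cap\Gamma$ has finite index in $\Gamma$. Together with (b), this shows
that $U$ has finite index in $G$. \qed

\section{Proofs of Theorems \ref{finite} and \ref{tower}}
\label{deduce}

A compact linear group has arbitrarily small open normal subgroups that are
direct products of pro-$\ell$ groups for finitely many primes $\ell$. Indeed,
its intersections with the congruence subgroups of sufficiently high level,
taken with respect to invariant lattices, have this form.

\begin{proof}[Proof of Theorem \ref{finite}]
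(i) The closed subgroups of $G$ form a compact space, namely the inverse limit
of the sets of subgroups of the finite quotients of $G$. By compactness of
$G$, the condition $K\subset\bigcup_ggUg^{-1}$ holds if and only if it holds
in every finite quotient. It therefore defines a closed subset of this space.
By Theorem \ref{main}, this subset consists of open subgroups. It remains to
see that an open subgroup $U$ is an isolated point.

Choose an open normal subgroup $K_0\subset U$ of $G$ that is a finite product
of pro-$\ell$ groups. It is finitely generated, so its Frattini subgroup
$\Phi$ is open, and $\Phi$ is normal in $G$. Suppose that a closed subgroup
$U'$ has the same image as $U$ in $G/\Phi$. Then $(U'\cap K_0)\Phi=K_0$, so
$U'\supset K_0$ and $U'=U$.

(ii) Choose an open normal subgroup $K_1\times K_2$ of $G$, where $K_1$ is a
pro-$p$ group and $K_2$ has order prime to $p$. Let $K_3$ be the intersection
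of the open subgroups of $K_2$ of index at most $b$. Since $K_2$ is finitely
generated, $K_3$ is open in $K_2$, and it is normal in $G$.

Let $U$ be a point stabilizer in a transitive action of degree $p^ab$ that has
no derangement of $p$-power order. The orbits of $K_2$ have equal size, which
is prime to $p$ and therefore divides $b$. So $K_3$ acts trivially. Every
element of $K_1$ acts with $p$-power order, and so has a fixed point. Thus the
conjugates of $U$ cover the open subgroup $K_1\times K_3$, which does not
depend on $a$. By (i) there are only finitely many such $U$, and $a$ is
bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
Put $G=\Gal(k_\infty/k)$. An infinite Kronecker tower gives a strictly
decreasing sequence of open subgroups $U_1\supset U_2\supset\cdots$. By the
Chebotarev density theorem, the union of the conjugates of $U_j$ does not
depend on $j$. By compactness, every element of $U_1$ then has a conjugate in
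$U=\bigcap_jU_j$. So $U$ is locally covering and has infinite index. If $G$ is
a compact linear group, this contradicts Theorem \ref{main}.

In the second case $G$ is a closed subgroup of $\prod_\ell\GL_{2d}(\Z_\ell)$,
where $d$ is the dimension of the abelian variety. By Serre's independence
theorem \cite{Serre}, $G$ has an open subgroup of the form
$K=\prod_\ell K_\ell$ with $K_\ell\subset\GL_{2d}(\Z_\ell)$. Shrinking $K$, we
may assume that it is normal in $G$ and contained in $U_1$. Put $V=U\cap K$,
and let $V_1,\dots,V_t$ be the conjugates of $V$ by representatives of $G/K$.
Then $K$ is the union of the $K$-conjugates of the $V_\nu$.

For a finite set $\Sigma$ of primes write $K=K_\Sigma\times K^\Sigma$, where
$K_\Sigma=\prod_{\ell\in\Sigma}K_\ell$. Call $\Sigma$ {\sl deficient} if $V$
does not map onto $K_\Sigma$. In that case no $V_\nu$ does. Suppose that
$\Sigma_1,\dots,\Sigma_t$ are disjoint deficient sets. By Jordan's theorem, a
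profinite group is not the union of the conjugates of a proper closed
subgroup. So there is $x\in K$ whose $\Sigma_\nu$-component is not conjugate
into the image of $V_\nu$, for every $\nu$. This is impossible. Hence a
maximal family of disjoint deficient sets is finite. If $\Sigma$ is its union,
then $V$ maps onto $K^\Sigma$.

By Remarks \ref{easy} and Theorem \ref{main}, the image $V_\Sigma$ of $V$ in
$K_\Sigma$ is open. Goursat's lemma gives
$$C:=V_\Sigma/(V\cap K_\Sigma)\cong K^\Sigma/(V\cap K^\Sigma).$$
The first description shows that $C$ is virtually a product of $\ell$-adic
analytic pro-$\ell$ groups with $\ell\in\Sigma$. So it has a torsion-free open
normal subgroup $C_0$ whose order involves only primes in $\Sigma$. For
$\ell\notin\Sigma$ the group $K_\ell$ is virtually pro-$\ell$, so its image in
$C$ is a finite normal subgroup. Any finite product of these images has order
at most $[C:C_0]$, and together they generate a dense subgroup of $C$.
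Therefore $C$ is finite. It follows that $V$ contains open subgroups of both
$K_\Sigma$ and $K^\Sigma$. So $U$ has finite index in $G$, a contradiction.
\end{proof}

\end{document}
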